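\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{fact}[teo]{Fact}
\newtheorem{ques}[teo]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\AV}{\overline{A}_g^V}
\newcommand{\AP}{\overline{A}_g^P}
\newcommand{\IJ}{\mathit{IJ}}
\newcommand{\AM}{\mathit{AM}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\var}{\operatorname{var}}
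\newcommand{\sat}{\mathrm{sat}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extending the intermediate Jacobian map]{Extending the intermediate Jacobian map to toroidal compactifications: the Artin--Mumford obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the obstruction to extending the intermediate Jacobian map of a family of threefolds to the second Voronoi compactification is the Artin--Mumford invariant of its nodal members. The criterion applies to versal families with isolated $cA$ singularities, and to all their normal crossing models at once. We then decide the extension problem for each of the $105$ families of Fano threefolds. The map extends for the $92$ families whose general member is rational or birational to a cubic, and is indeterminate for the other $13$. For quartic double solids the obstruction is supported exactly on the limits of symmetroids, while the map to the perfect cone compactification is regular on the whole nodal locus.
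\end{abstract}

\maketitle

\section*{Introduction}

The intermediate Jacobian of a rationally connected threefold is a principally polarized abelian variety, and much of what is known about it comes from letting the threefold degenerate. To control all the degenerations in a family together, one would like the period map to extend to a toroidal compactification of $A_g$. The second Voronoi compactification $\AV$ is of particular interest, since its boundary points carry degenerate abelian varieties with theta divisors \cite{Ale}.

Three cases of this problem have been studied in depth. The Torelli map extends from $\overline M_g$ to $\AV$ by Mumford and Namikawa \cite{Nam}, and to the perfect cone compactification $\AP$ by Alexeev and Brunyate \cite{AB}. The Prym map does not extend \cite{FS}. Its indeterminacy locus for $\AV$ is the closure of the Friedman--Smith loci \cite{ABH, Vol}, and Casalaina-Martin, Grushevsky, Hulek and Laza \cite{CMGHL} used monodromy cones to show that the indeterminacy locus for $\AP$ is smaller (see also \cite{Zak}). For cubic threefolds, the same four authors proved that the intermediate Jacobian map extends to $\overline A_5^V$ on the wonderful blow-up of the GIT quotient \cite{CMGHL2}.

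These arguments all pass through the dual graph of a curve, which for a cubic threefold is the discriminant of a conic bundle. They do not apply to a threefold such as a quartic, and they do not say which property of the threefolds causes indeterminacy. We show that the cause is the torsion in $H^3$ with which Artin and Mumford \cite{AM} obstructed rationality. The paper has three main results.

\begin{itemize}
\item An extension criterion for versal families of threefolds with isolated $cA$ singularities, which include all ADE singularities (Theorem \ref{teoext}). Away from the closure of the locus of nodal threefolds with nonzero Artin--Mumford invariant, the intermediate Jacobian map extends to $\AV$ and $\AP$ on \emph{every} normal crossing model. On that closure the statement for $\AV$ fails, provided that a single node does not already create torsion.

\item The solution of the extension problem to $\AV$, over this locus of mild singularities, for all $105$ families of Fano threefolds (Theorem \ref{teofano}). The monodromy cones at nodal members detect the birational type of the general member. They are all cographic for the $88$ rational families. They are all matroidal, but not all cographic, for the $4$ families birational to a cubic. In each of the other $13$ families, some cone lies in no second Voronoi cone.

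\item The exact obstruction locus for quartic double solids (Theorem \ref{teoqds}). It is the closure of the locus of symmetroids. In contrast, the map to $\overline A_{10}^P$ is a morphism at every nodal quartic double solid.
\end{itemize}

We work with monodromy cones, as in \cite{CMGHL}. At a nodal threefold the cone is spanned by the squares of the vanishing cycles. The condition for it to be a second Voronoi cone then turns into the absence of torsion in the homology of all partial smoothings. At a point of a normal crossing model lying over worse singularities, the generators of the cone need not be vanishing cycles of nodes. We describe them instead by a system of disjoint loops in the Milnor fibres of plane curves. The torsion attached to such a system depends only on how it separates the boundary circles, and every separation is realized by a nodal deformation. No stable reduction has to be computed.

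Several ingredients come from earlier work. The relation between vanishing cycles and the homology of a resolution goes back to Clemens \cite{Cle}, and Endra{\ss} \cite{End} determined which nodal quartic double solids have $2$-torsion. Gwena \cite{Gwe} computed the matroid of the Segre cubic, and Engel, de Gaay Fortman and Schreieder \cite{EGFS} used it to disprove stable rationality of very general cubic threefolds. Degenerations of Artin--Mumford type for other Fano threefolds appear in \cite{IKP, HT}. For rationality of Fano threefolds and intermediate Jacobians see also \cite{Bea, Zha}. Two things are not done here. We do not treat singularities worse than isolated $cA$ points, and we leave open the extension to $\AP$ for twelve Fano families (Question \ref{quesperf}).

Section \ref{secreview} recalls the facts about cones that we need, and Section \ref{secnodal} treats nodal threefolds. The extension criterion is proved in Section \ref{secext}. It is applied to quartic double solids in Section \ref{secqds} and to all Fano threefolds in Section \ref{secfano}. A lattice computation and the construction of examples are placed in Appendices \ref{appkummer} and \ref{appexamples}.

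\subsection*{Notation}
We work over $\CC$. The unit disc is $\Delta$, and $\Delta^*=\Delta\setminus\{0\}$. A threefold is \emph{nodal} if it has at worst ordinary double points. Families of Fano threefolds are numbered as in the tables of \cite{IP}; thus 1-12 denotes quartic double solids and 1-13 denotes cubics.

\section{Brief review of cones generated by rank $1$ forms}\label{secreview}

Let $H$ be a free abelian group of rank $2g$ with a unimodular alternating form. The saturation of a subgroup $S$ is $S^{\sat}=S_\QQ\cap H$. A finite collection of vectors is \emph{unimodular} if every subcollection generates a saturated subgroup. Its nonzero members are then primitive, and its matroid is regular. For $\delta\ne0$ we write $\bar\delta$ for the primitive vector on the ray of $\delta$, and we set $\bar 0=0$.

Let $\delta_1,\dots,\delta_n\in H$ be pairwise orthogonal, and put $W=\langle\delta_1,\dots,\delta_n\rangle^{\sat}$. Then $W$ is the dual lattice of $H/W^\perp$, so
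$$\sigma=\RR_{\ge0}\langle\delta_1^2,\dots,\delta_n^2\rangle$$
is a cone of quadratic forms on $H/W^\perp$. We use the following two facts; see \cite[\S1.4, \S2.3]{CMGHL} and the references there.

\begin{fact}\label{fctext}
A locally liftable map $(\Delta^*)^r\times\Delta^{m-r}\to A_g$ extends to a map from $\Delta^m$ to a toroidal compactification if and only if its monodromy cone lies in a cone of the defining fan.
\end{fact}

Here the monodromy cone is generated by the logarithms of unipotent powers of the $r$ local monodromies, viewed as quadratic forms.

\begin{fact}\label{fctcones}
\begin{enumerate}
\item The cone $\sigma$ lies in a second Voronoi cone if and only if $\bar\delta_1,\dots,\bar\delta_n$ is unimodular. In that case $\sigma$ is itself a second Voronoi cone, called \emph{matroidal}, and it is also a perfect cone \cite[Thm.~A]{MV}.
\item The cone $\sigma$ lies in a perfect cone if and only if the nonzero $\bar\delta_i$ are shortest vectors of some positive definite form on $W$.
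\end{enumerate}
\end{fact}

\begin{exa}\label{exaFS}
We say that $\delta_1,\dots,\delta_n$ has \emph{type $FS_n$} if the $\delta_i$ are linearly independent and $W$ is generated by them together with $\frac12\sum\delta_i$. For $n\ge2$ the $\delta_i$ are primitive but not unimodular. Their squares generate the monodromy cone of a Friedman--Smith cover with $2n$ nodes \cite[\S6.2]{CMGHL}.
\end{exa}

\section{Monodromy cones for nodal threefolds}\label{secnodal}

Let $X$ be a compact nodal threefold. Replacing a neighborhood of each node by its Milnor fibre gives a closed oriented $6$-manifold $M(X)$, which is the manifold underlying any smoothing of $X$. Put $H(X)=H_3(M(X),\ZZ)/\Tors$. Each node $p$ has a vanishing sphere, with class $\delta_p\in H(X)$ defined up to sign.

In a family that smooths the nodes independently, the Picard--Lefschetz formula shows that the monodromy cone at $X$ is generated by the $\delta_p^2$. We call $X$ \emph{matroidal} if the collection of the $\bar\delta_p$ is unimodular. The \emph{Artin--Mumford invariant} of $X$ is $\Tors H^3(\widetilde X,\ZZ)$, where $\widetilde X$ is the blow-up of the nodes.

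\begin{lem}\label{lemtors}
Let $X'\to X$ resolve a set $I$ of nodes, each by a blow-up or a small resolution.
\begin{enumerate}
\item $H(X')$ is a saturated subgroup of $H(X)/\langle\delta_p:p\in I\rangle^{\sat}$, compatibly with the vanishing cycles of the other nodes.
\item If $H_3(M(X),\ZZ)$ is torsion free, the Artin--Mumford invariant of $X$ is the torsion subgroup of the quotient of $H(X)$ by all the $\delta_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be obtained from $M(X)$ by collapsing the vanishing sphere of each $p\in I$ to a point. It is also obtained from $M(X')$ by collapsing the exceptional sets $E_p$, each of which is $\PP^1$ or $\PP^1\times\PP^1$. The homology sequences of these two pairs give
$$H_3(N)=H_3(M(X))/\langle\delta_p:p\in I\rangle,\qquad 0\to H_3(M(X'))\to H_3(N)\to\bigoplus_{p\in I}H_2(E_p).$$
The last group is free, which proves (1). It also shows that $H_3(M(X'))$ and $H_3(N)$ have the same torsion. Part (2) follows by taking $X'=\widetilde X$ and applying Poincar\'e duality.
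\end{proof}

\begin{lem}\label{lemher}
\begin{enumerate}
\item If $X$ is matroidal, so is the threefold $X'$ of Lemma \ref{lemtors}. The matroid of $X'$ is a contraction of that of $X$.
\item Blowing up a point or a smooth curve in the smooth locus of $X$ changes neither the matroid nor the property of being matroidal.
\end{enumerate}
\end{lem}

\begin{proof}
A unimodular collection remains unimodular in the quotient by the span of a subcollection, so (1) follows from Lemma \ref{lemtors}. In (2), the group $H(X)$ is a direct summand of the new lattice and contains all the vanishing cycles.
\end{proof}

\section{An extension criterion for the intermediate Jacobian map}\label{secext}

An isolated threefold singularity has \emph{type $cA$} if it is given analytically by $uv=f(x,y)$. By a \emph{versal $cA$ family} we mean a flat projective family of threefolds $\mathcal X\to B$ over a connected complex manifold, with the following properties.
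\begin{itemize}
\item Every fibre has at worst isolated $cA$ singularities.
\item At every $b\in B$, the map from $B$ to the product of the miniversal deformation spaces of the singularities of $X_b$ is smooth.
\item The smooth fibres have $H^1(\OO)=H^3(\OO)=0$ and torsion free $H^3(-,\ZZ)$.
\end{itemize}
Let $B^\circ\subset B$ be the locus of smooth fibres, and $\IJ\colon B^\circ\to A_g$ the intermediate Jacobian map. Let $\AM\subset B$ be the locus of nodal fibres with nonzero Artin--Mumford invariant.

The discriminant does not have normal crossings at a singularity worse than a node, so the extension question should be asked after a modification of $B$. We ask it for all modifications together.

\begin{dfn}
The map $\IJ$ \emph{extends on normal crossing models at $b\in B$} if $b$ has a neighborhood $U$ with the following property. For every holomorphic $\psi\colon\Delta^m\to U$ that sends some $(\Delta^*)^r\times\Delta^{m-r}$ into $B^\circ$, the map $\IJ\circ\psi$ extends to a holomorphic map $\Delta^m\to\AV$.
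\end{dfn}

\begin{teo}\label{teoext}
Let $\mathcal X\to B$ be a versal $cA$ family, and let $b\in B$.
\begin{enumerate}
\item If $b\notin\overline{\AM}$, then $\IJ$ extends on normal crossing models at $b$. All the monodromy cones that occur lie in matroidal cones, so the same is true with $\AP$ in place of $\AV$.
\item Suppose that no fibre with exactly one node belongs to $\AM$. If $b\in\overline{\AM}$, then $\IJ$ does not extend on normal crossing models at $b$. Within the open set of nodal fibres, the indeterminacy locus of $\IJ\colon B\dashrightarrow\AV$ is exactly $\overline{\AM}$.
\end{enumerate}
\end{teo}

\begin{rem}
The theorem accounts for the three cases in the introduction. A nodal cubic threefold is rational if it is singular, so $\AM$ is empty for cubics; this recovers the extension theorem of \cite{CMGHL2} over the ADE locus. For curves, the analogous input is that the homology of a nodal curve is free. For conic bundles, Artin and Mumford obtain torsion from a discriminant with two components, each carrying a nontrivial \'etale double cover. This is a Friedman--Smith cover.
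\end{rem}

\subsection{The local monodromy}
Let $X_b$ have singularities $uv=f_j(x,y)$ for $j=1,\dots,k$. A miniversal deformation of such a point is obtained by deforming $f_j$. The threefold germ and the plane curve germ $f_j=0$ thus have the same base space $B_j$ and the same discriminant. Choose a small neighborhood $U\cong B_1\times\dots\times B_k\times\Delta^l$ of $b$, and a base point $t\in U^\circ=U\cap B^\circ$. Put $H=H_3(X_t,\ZZ)$.

Let $F=\bigsqcup F_j$ be the disjoint union of the Milnor fibres of the curves. It is a compact oriented surface, and its boundary circles correspond to the branches of the $f_j$. The geometric monodromy is a homomorphism
$$\mu\colon\pi_1(U^\circ,t)\to\Mod(F)$$
to the mapping class group relative to the boundary.

Stabilization identifies $H_1(F_j)$ with the third homology of the Milnor fibre of the threefold singularity. This identification is flat over $U^\circ$, matches vanishing cycles, and respects intersection forms up to a universal sign \cite[Part I, \S\S2.7--2.8]{AGV}. We obtain a map
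$$\varphi\colon H_1(F,\ZZ)\to H.$$
We normalize the sign of the form on $H$ so that $\varphi$ preserves the forms. The Picard--Lefschetz formula then reads $x\mapsto x-\langle x,\delta\rangle\delta$ on both sides.

\begin{lem}\label{lemrho}
There is a homomorphism $\rho\colon\Mod(F)\to\operatorname{Aut}(H)$ such that $\rho\circ\mu$ is the monodromy of the family. It sends the Dehn twist about any simple closed curve $c$ to the transvection $x\mapsto x-\langle x,\varphi(c)\rangle\varphi(c)$.
\end{lem}

\begin{proof}
For $x\in H$, let $x^\flat\in H_1(F,\partial F)$ be the class with $\langle x^\flat,a\rangle=\langle x,\varphi(a)\rangle$ for all $a\in H_1(F)$. For $h\in\Mod(F)$, let $\var_h\colon H_1(F,\partial F)\to H_1(F)$ be the variation map $z\mapsto hz-z$. Define
$$\rho(h)x=x+\varphi(\var_hx^\flat).$$
Since $\varphi$ preserves the forms, $(\rho(h)x)^\flat=hx^\flat$. The identity $\var_{h'h}=\var_h+\var_{h'}\circ h$ now shows that $\rho$ is a homomorphism. The variation of the twist about $c$ is $z\mapsto-\langle z,c\rangle c$, which gives the stated formula. In particular $\rho\circ\mu$ agrees with the monodromy on meridians of the discriminant, and these generate $\pi_1(U^\circ,t)$.
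\end{proof}

A \emph{multicurve} is a finite set of disjoint simple closed curves in the interior of $F$.

\begin{pro}\label{procone}
Let $\psi\colon\Delta^m\to U$ send $(\Delta^*)^r\times\Delta^{m-r}$ into $U^\circ$. There is a multicurve $\gamma$ such that the monodromy cone of $\IJ\circ\psi$ lies in $\RR_{\ge0}\langle\varphi(c)^2:c\in\gamma\rangle$.
\end{pro}

\begin{proof}
The loops around the $r$ coordinate hyperplanes give commuting elements $h_1,\dots,h_r$ of $\Mod(F)$. Each is the monodromy of a family of reduced curves over a disc, trivial near the boundary of the fibres. By semistable reduction, after replacing $h_i$ by a power we may write it as a product of positive powers of the Dehn twists about the curves of a multicurve $\gamma_i$. We take these curves to be noncontractible and pairwise nonisotopic.

Such a product determines $\gamma_i$ up to isotopy \cite[Lem.~3.17]{FM}. Since $h_j$ commutes with $h_i$, some positive power $h$ of $h_j$ therefore fixes every $a\in\gamma_i$. By \cite[Prop.~3.4]{FM}, geometric intersection numbers satisfy
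$$0=i(h(a),a)=\sum_{c\in\gamma_j}e_c\,i(c,a)^2,$$
where the $e_c>0$ are the exponents of the twists in $h$. Hence the curves of all the $\gamma_i$ can be realized disjointly, as one multicurve $\gamma$. The classes $\varphi(c)$ for $c\in\gamma$ are pairwise orthogonal. By Lemma \ref{lemrho}, the quadratic form attached to $\log\rho(h_i)$ is a nonnegative combination of their squares.
\end{proof}

\subsection{Reduction to nodal threefolds}
A \emph{branch partition} $P$ is a partition of the boundary circles of $F$ in which each block lies in a single $F_j$. Let $R_P\subset H_1(F)$ be generated by the sums of the oriented boundary circles in the blocks of $P$.

A multicurve $\gamma$ determines a branch partition $P(\gamma)$: two circles belong to the same block if they lie in the same component of $F\setminus\gamma$. Write $S_\gamma\subset H_1(F)$ for the span of $\gamma$.

\begin{pro}\label{propart}
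The subgroup $\varphi(S_\gamma)$ is saturated in $H$ if and only if $\varphi(R_{P(\gamma)})$ is.
\end{pro}

\begin{proof}
Write $P=P(\gamma)$, and let $R$ be the span of all the boundary circles. Then $R$ is the radical of $H_1(F)$. The quotient $H_1(F)/R$ is $H_1(\overline F)$, where $\overline F$ is the closed surface obtained by capping off the boundary. We need two observations.
\begin{enumerate}
\item[(a)] The image of $S_\gamma$ in $H_1(\overline F)$ is saturated. Indeed, the quotient is the first homology of the nodal surface obtained by pinching $\gamma$, and this group is free.
\item[(b)] $S_\gamma\cap R=R_P$. Indeed, the relations in $H_1(F)$ among the curves of $\gamma$ and the boundary circles are generated by the boundaries of the components of $F\setminus\gamma$.
\end{enumerate}

Choose a complement $V$ to $R$ in $H_1(F)$. The form on $V$ is unimodular. Hence $\varphi$ is injective on $V$, and
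$$H=\varphi(V)\oplus\varphi(V)^\perp,\qquad \varphi(R)\subset\varphi(V)^\perp.$$
By (b), $\varphi(R_P)=\varphi(S_\gamma)\cap\varphi(V)^\perp$. This is saturated if $\varphi(S_\gamma)$ is.

Conversely, assume that $\varphi(R_P)$ is saturated, and let $nx=\varphi(s)$ with $x\in H$, $s\in S_\gamma$ and $n>0$. The $V$-component of $s$ is divisible by $n$. By (a) there is $s'\in S_\gamma$ with $s-ns'\in R$, and by (b) this element lies in $R_P$. Thus $n(x-\varphi(s'))\in\varphi(R_P)$. It follows that $x-\varphi(s')\in\varphi(R_P)$, and so $x\in\varphi(S_\gamma)$.
\end{proof}

\begin{pro}\label{profinite}
The point $b$ lies in $\overline{\AM}$ if and only if $\varphi(R_P)$ fails to be saturated for some branch partition $P$.
\end{pro}

\begin{proof}
Let $b'\in U$ have a nodal fibre. The plane curves over $b'$ are then nodal. Transporting their vanishing loops to $t$ gives a multicurve $\gamma$, and the vanishing cycles of $X_{b'}$ are the $\varphi(c)$ for $c\in\gamma$. By Lemma \ref{lemtors} and Proposition \ref{propart}, we have $b'\in\AM$ exactly when $\varphi(R_{P(\gamma)})$ is not saturated.

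It remains to show that every $P$ occurs in this way for points $b'$ arbitrarily close to $b$. Factor $f_j=\prod_af_{j,a}$ according to the blocks of $P$, and consider the deformation
$$\prod_a(f_{j,a}-\tau_{j,a})=0.$$
For small general $\tau_{j,a}$, each factor defines a Milnor fibre of the reduced germ $f_{j,a}$, which is smooth and connected. By Sard's theorem these curves meet transversally and have no triple points. The union is therefore nodal, and the components of its smooth locus correspond to the blocks. By versality, these deformations of $f_1,\dots,f_k$ occur simultaneously over a point $b'$ near $b$. For this point $P(\gamma)=P$.
\end{proof}

\begin{rem}
For ADE singularities the test in Proposition \ref{profinite} is very short. Points of type $A_{2n}$, $E_6$ and $E_8$ have one branch and contribute nothing. Points of type $A_{2n-1}$, $D_{2n+1}$ and $E_7$ contribute one boundary class each, and points of type $D_{2n}$ contribute three. We have $b\notin\overline{\AM}$ exactly when the images of these classes in $H$ form a unimodular collection.
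\end{rem}

\begin{proof}[Proof of Theorem \ref{teoext}]
(1) By Propositions \ref{profinite} and \ref{propart}, the subgroup $\varphi(S_\gamma)$ is saturated for every multicurve $\gamma$. A subset of a multicurve is again a multicurve, so each collection $\{\varphi(c):c\in\gamma\}$ is unimodular. Now apply Proposition \ref{procone} and Facts \ref{fctext} and \ref{fctcones}.

(2) Let $b'\in\AM$. Near $b'$ the discriminant has normal crossings, with one branch for each node. Smoothing all the nodes but one and applying Lemma \ref{lemtors}, we see that each $\delta_p$ is zero or primitive. By the same lemma, the $\delta_p$ together span a subgroup that is not saturated. So $X_{b'}$ is not matroidal, and $\IJ$ does not extend to $\AV$ near $b'$.

Every neighborhood of a point of $\overline{\AM}$ contains such a $b'$, and we may take $\psi$ to be a chart centered there. Finally, at a nodal point outside $\overline{\AM}$, part (1) applied to a chart shows that $\IJ$ is regular.
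\end{proof}

\section{The indeterminacy locus for quartic double solids}\label{secqds}

Let $B$ be the space of quartic forms whose zero loci in $\PP^3$ have at worst ADE singularities. These K3 surfaces have no local-to-global obstructions to deformation, and the double solids branched along them form a versal $cA$ family with $g=10$. A \emph{symmetroid} is a quartic defined by the determinant of a symmetric $4\times4$ matrix of linear forms. The general symmetroid has ten nodes, and symmetroids have codimension $10$ in $B$.

\begin{teo}\label{teoqds}
For quartic double solids the following hold.
\begin{enumerate}
\item The map $\IJ$ extends on normal crossing models at $b\in B$ if and only if $b$ is not a limit of symmetroids. Among nodal quartics, the limits of symmetroids form the indeterminacy locus of the map to $\overline A_{10}^V$.
\item The map $\IJ$ extends to a morphism from the space of all nodal quartics to $\overline A_{10}^P$.
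\end{enumerate}
\end{teo}

The proof rests on the monodromy cone of a single threefold. Recall that a Kummer quartic has $16$ nodes and $16$ \emph{tropes}, which are planes tangent along a conic through six of the nodes. The next statement is proved in Appendix \ref{appkummer}.

\begin{pro}\label{prokummer}
Let $X$ be the double solid branched along a Kummer quartic. Its $16$ vanishing cycles span a saturated subgroup $W\subset H(X)$ of rank $10$.
\begin{enumerate}
\item They are shortest vectors of a positive definite form on $W$.
\item A linearly independent subset spans a nonsaturated subgroup if and only if it corresponds to the ten nodes off a trope. Such a subset has type $FS_{10}$.
\end{enumerate}
\end{pro}

We also use Catanese's classification of nodal quartics \cite{Cat}. On the minimal resolution, let $h$ be the hyperplane class and $E_i$ the exceptional curves. The \emph{extended code} consists of the sets $I$ of nodes for which $\sum_IE_i$ or $h+\sum_IE_i$ is divisible by $2$. Its nonzero words have weight $8$ or $16$ in the first case, and $6$ or $10$ in the second. The classification says that the quartics with a given number of nodes and a given extended code form a smooth connected family, and that each such family has the Kummer quartics in its closure.

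\begin{proof}[Proof of Theorem \ref{teoqds}]
The configuration of vanishing cycles is constant along a connected equisingular family. By the classification, the configuration of any nodal quartic double solid is therefore isomorphic to a subset of the Kummer configuration. Part (2) follows from Proposition \ref{prokummer}(1) and Facts \ref{fctext} and \ref{fctcones}. We also see that all vanishing cycles are primitive, so Theorem \ref{teoext}(2) applies.

A collection with nonsaturated span contains an independent subcollection with nonsaturated span. By Proposition \ref{prokummer}(2), the set $\overline{\AM}$ is thus the closure of the equisingular families obtained from a Kummer quartic by smoothing the six nodes on a trope.

The remaining ten nodes form a word of the extended code. They contain no other nonzero word, since its complement in the ten would have weight $2$ or $4$. The ten nodes of a general symmetroid also form a word \cite{Cos}, so the two codes agree. Hence there is just one such family, and it contains the general symmetroid. Both loci have codimension $10$, so their closures are equal. Part (1) now follows from Theorem \ref{teoext}.
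\end{proof}

\begin{rem}\label{remsym}
The proof shows that the vanishing cycles of the double solid over a general symmetroid have type $FS_{10}$. Symmetroids have nine moduli, so the minimal resolution of a very general one has Picard number $11$. Its Picard group is then generated by $h,E_1,\dots,E_{10}$ and $\frac12(h-\sum E_i)$.
\end{rem}

\section{The extension problem for Fano threefolds}\label{secfano}

Let $\calF$ be one of the $105$ deformation families of smooth Fano threefolds. The general member is rational for $88$ of them. It is birational to a smooth cubic for the four families
\begin{equation}\label{eqcubic}
\text{1-7, \ 1-13, \ 2-5, \ 2-11.}
\end{equation}
The remaining thirteen are (see \cite{IP, HT})
\begin{equation}\label{eqthirteen}
\text{1-1, 1-2, 1-3, 1-4, 1-5, 1-11, 1-12, 2-1, 2-2, 2-3, 2-6, 2-8, 3-1.}
\end{equation}

Let $\mathcal M_\calF$ be the stack of Fano threefolds $X$ with isolated $cA$ singularities that smooth to a member of $\calF$ and satisfy $H^2(X,T_X)=0$. The vanishing says that there are no local-to-global obstructions, and it holds automatically for nodal $X$ \cite{NamY}. The stack is smooth. Since smooth Fano threefolds have torsion free cohomology, its local charts are versal $cA$ families.

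\begin{teo}\label{teofano}
Let $\calF$ be a family of Fano threefolds.
\begin{enumerate}
\item If the general member of $\calF$ is rational, then the vanishing cycles of every nodal member of $\mathcal M_\calF$ are unimodular, with cographic matroid.
\item If $\calF$ is in the list \eqref{eqcubic}, then the vanishing cycles of every nodal member are unimodular. For some nodal member the matroid is not cographic.
\item If $\calF$ is in the list \eqref{eqthirteen}, then $\IJ\colon\mathcal M_\calF\dashrightarrow\AV$ is indeterminate at some nodal member.
\end{enumerate}
In cases \emph{(1)} and \emph{(2)}, the map $\IJ$ extends on normal crossing models at every point of $\mathcal M_\calF$, both to $\AV$ and to $\AP$.
\end{teo}

Theorem \ref{teoqds} shows that in case (3) the map to the perfect cone compactification can still be regular on the nodal locus. We do not know whether this always happens.

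\begin{ques}\label{quesperf}
Does the intermediate Jacobian map extend to $\AP$ at every nodal Fano threefold?
\end{ques}

\begin{proof}[Proof of Theorem \ref{teofano}]
By Lemma \ref{lemtors} and partial smoothing, the vanishing cycles of all nodal members are unimodular if and only if $\AM$ is empty. The last assertion therefore follows from (1), (2) and Theorem \ref{teoext}. Part (3) is Proposition \ref{proexamples}.

(1) By Voisin's specialization theorem \cite[Thm.~2.1]{Voi}, the resolution of a nodal limit of rational threefolds has a decomposition of the diagonal. Its Artin--Mumford invariant vanishes, so $\AM$ is empty. The extended period map then sends a nodal member $X$ into the stratum of $\AV$ indexed by its monodromy cone.

The intermediate Jacobian of a rational threefold is a product of Jacobians \cite{CG}. Hence the image of $X$ lies in the image of $\overline M_g$; we may assume $g\ge2$, the other cases being trivial. That image meets only the strata of cographic cones \cite[\S\S4.1, 5.1]{CMGHL}.

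(2) Suppose that $\AM$ is not empty. After a partial smoothing we find a singular nodal member $X$ in $\AM$ whose vanishing cycles are linearly independent. A Weil divisor gives a relation $\sum d_p\delta_p=0$, where $d_p$ is its class in the local class group $\ZZ$ of the node $p$ \cite{Cle}. So $X$ is factorial. Also $\Pic X=H^2(X,\ZZ)$ is identified with the Picard group of a smoothing. We show that $X$ is rational or birational to a smooth cubic, which contradicts the presence of torsion.

In the family 1-7, the threefold $X$ is singular and factorial, with $\Pic X=\ZZ K_X$ and genus $8$. It is rational by \cite[Thm.~1.1(v)]{Pro}.

In the other three families, a smooth member is a cubic or the blow-up of a cubic along a curve. Let $L\in\Pic X$ be the limit of the hyperplane class of the cubic. The nef cone is constant in families of $\QQ$-factorial terminal Fano threefolds \cite[\S6]{dFH}, so $L$ is nef, with $L^3=3$. It defines a birational contraction $X\to Y$. By semicontinuity $K_X+2L$ is effective, and it is exceptional because $(K_X+2L)\cdot L^2=0$. Thus $Y$ has canonical Gorenstein singularities and $-K_Y=2L$. Such a del Pezzo threefold of degree $3$ is a cubic hypersurface \cite{Fuj}. A rationally connected cubic threefold is smooth or rational, as required.

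It remains to find members whose matroid is not cographic. The Segre cubic $V$ has matroid $R_{10}$, which is not cographic \cite{Gwe}. This settles 1-13. Blowing up a general plane section of $V$, or a line $\ell$ through a general point, gives nodal members of 2-5 and 2-11. Both curves miss the nodes, so Lemma \ref{lemher}(2) applies.

For 1-7, let $C$ be the smooth conic residual to $\ell$ in a general plane through $\ell$. Let $X'$ be the blow-up of $V$ along $C$, with exceptional divisor $E$ and hyperplane class $L$. The base scheme of the pencil $|L-E|$ is the strict transform $\ell'$ of $\ell$. Since $(L-E)\cdot\ell'=-1$, its normal bundle is $\OO(-1)^{2}$. The divisor $-K_{X'}=L+(L-E)$ is nef, has degree $14$, and is trivial only on $\ell'$. The anticanonical model of $X'$ is therefore a nodal Fano threefold of Picard number $1$ and degree $14$, so it belongs to 1-7. By Lemma \ref{lemher} its matroid has $R_{10}$ as a minor, and hence is not cographic.
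\end{proof}

\appendix

\section{Combinatorics of the Kummer monodromy cone}\label{appkummer}

We prove Proposition \ref{prokummer}. Kummer quartics form a connected family, so we may choose $X$ conveniently. Let $Y$ be the blow-up of $\PP^3$ at six general points, with hyperplane class $h$ and exceptional divisors $\mathsf e_i$. Its anticanonical model is a quartic double solid $X$ with $16$ nodes. They are the images of the $15$ lines through pairs of the points and of the twisted cubic through all six \cite[\S7]{ProG}.

\subsection{The lattice}
Since $Y$ is rational, Lemma \ref{lemtors} shows that the span $W$ of the vanishing cycles is saturated. By \cite{Cle} we have $W=\ZZ^{16}/K$, where $K$ consists of the vectors of intersection numbers of divisors on $Y$ with the $16$ curves. As $W$ is free, $K$ is saturated in $\ZZ^{16}$.

For a divisor $ah-\sum b_i\mathsf e_i$, put $x_i=a/2-b_i$ and $s=\sum x_i$. Its intersection numbers are the $x_i+x_j$ and $s$. In the coordinates $y_i=s/2-x_i$, they become the entries of
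$$\lambda(y)=\left(\tfrac12\,y\cdot\eps\right)_{\eps},$$
where $\eps\in\{\pm1\}^6$ has two minus signs or none. These $16$ vectors represent, up to sign, all the vectors in $\{\pm1\}^6$ with an even number of minus signs. We index the nodes by them. Replacing $\eps$ by $-\eps$ only changes the orientation of a vanishing cycle.

Let $D_6\subset\ZZ^6$ be the lattice of vectors with even coordinate sum. The vectors $\eps/2$ generate
$$\Lambda=D_6\cup\left(D_6+(\tfrac12,\dots,\tfrac12)\right),$$
which has covolume $1$. We have $K=\lambda(\Lambda^\vee)$, and $W$ has rank $10$.

\subsection{Shortest vectors}
Identify $W$ with the orthogonal projection of $\ZZ^{16}$ to $K^\perp\subset\RR^{16}$. We have $|\lambda(y)|^2=4|y|^2$. Therefore, if $a\in\ZZ^{16}$ and $w=\sum a_\eps\eps\in2\Lambda$, the projection $v$ of $a$ satisfies
$$v_\eps=a_\eps-\tfrac1{16}\,w\cdot\eps,\qquad |v|^2=|a|^2-\tfrac1{16}|w|^2,\qquad\sum v_\eps\,\eps=0.$$
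Each vanishing cycle has $|v|^2=5/8$. We show that no nonzero $v$ is shorter.

First suppose that $w$ has odd coordinates. Then $|w|^2\equiv6\pmod 8$, so $|v|^2\in\frac18+\frac12\ZZ$. Moreover $w\cdot\eps\equiv2\pmod4$, so $|v_\eps|\ge\frac18$ for all $\eps$ and $|v|^2\ge\frac14$. Hence $|v|^2\ge\frac58$.

Otherwise $w=2d$ with $d\in D_6$, and $|v|^2\in\frac12\ZZ$. We must exclude $|v|^2=\frac12$. In that case $u=4v$ is an integer vector with
$$|u|^2=8,\qquad u_\eps\equiv-\tfrac12\,d\cdot\eps\pmod4,\qquad\sum u_\eps\,\eps=0.$$
Also $|d|^2\equiv2\pmod4$, so $d$ has six or two odd coordinates.

If $d$ has six odd coordinates, all the $u_\eps$ have the same parity. They cannot all be odd, since $|u|^2=8$. So they are even, and exactly two are nonzero. This is impossible, because no two of the $\eps$ are proportional.

If $d$ has two odd coordinates, we may assume that they are $d_1$ and $d_2$. Choose the representatives with $\eps_1=1$, and divide them into two halves according to $\eps_2$. The $u_\eps$ are odd on one half and even on the other. Since $|u|^2=8$, they equal $\pm1$ on the first half and vanish on the second. The vanishing gives $d_i\pm d_j\equiv0\pmod4$ for distinct $i,j\ge3$. It follows that $u_\eps$ is constant modulo $4$, and hence constant, on the first half. The first coordinate of $\sum u_\eps\eps$ is then $\pm8$, a contradiction. This proves Proposition \ref{prokummer}(1).

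\subsection{Nonsaturated subsets}
We first list the binary code $K/2K\subset\mathbb F_2^{16}$. Let $e_i$ be the standard basis of $\ZZ^6$. The following vectors of $K$ have all their entries in $\{0,\pm1\}$:
\begin{itemize}
\item $\lambda(2e_1)$, which gives the word of weight $16$;
\item $\lambda(e_i\pm e_j)$, which give $30$ words of weight $8$;
\item $\lambda(\eps'/2)$, for $\eps'\in\{\pm1\}^6$ with an odd number of minus signs, which give $16$ words of weight $6$.
\end{itemize}
Together with $0$ and the $16$ complements of the words of weight $6$, these account for all $64$ words. The preimage of a trope splits into two planes through its six nodes, so the words of weight $6$ are the tropes.

Let $I$ be a set of nodes and $T$ its complement. The group $W/\langle\delta_\eps:\eps\in I\rangle$ is the cokernel of the map $\Lambda^\vee\to\ZZ^T$. Hence the $\delta_\eps$ for $\eps\in I$ are independent exactly when $T$ spans $\RR^6$. In that case the torsion of this group has order
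$$\nu=[\Lambda:\langle\eps/2:\eps\in T\rangle].$$
A $6\times6$ matrix of signs has determinant at most $160$ in absolute value \cite{Ehl}. Thus $\nu\le160/64<3$.

If $\nu=2$, then $T$ lies in the zero set of a nonzero word. The word of weight $16$ has no zeros. The zero set of a word of weight $6$ or $8$ lies in a hyperplane, by the list above. So the word has weight $10$, and $T$ is a trope.

Conversely, a trope consists of the six vectors obtained from some $\eps'$ by changing one sign. Their determinant is $\pm128$, so $\nu=2$. Since $I$ is then a word, $\sum_{\eps\in I}\delta_\eps$ lies in $2W$. The subset therefore has type $FS_{10}$, and Proposition \ref{prokummer}(2) follows. \qed

\section{Nodal Fano threefolds at which the map does not extend}\label{appexamples}

\begin{pro}\label{proexamples}
Each family in the list \eqref{eqthirteen} has a nodal degeneration that is not matroidal.
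\end{pro}

Let $Z$ be the double solid over a very general symmetroid, with nodes $p_1,\dots,p_{10}$. By Remark \ref{remsym}, it is an example for the family 1-12. Ten further families are handled by birational models of $Z$, and the last two by conic bundles.

\subsection{Seven nodes of a symmetroid}
Let $S$ be the minimal resolution of the symmetroid, and put $N=2h-E_1-\dots-E_7$.

\begin{lem}\label{lemK3}
Every irreducible curve $C\subset S$ other than $E_8,E_9,E_{10}$ has $N\cdot C>0$. Consequently no four of $p_1,\dots,p_7$ are coplanar, and no quadric through all seven is singular at one of them.
\end{lem}

\begin{proof}
We have $N^2=2$ and $N\cdot h>0$, so the Hodge index theorem handles the curves with $C^2\ge0$. Also $N\cdot E_i=2$ for $i\le7$.

By Remark \ref{remsym}, any other $(-2)$-curve has class $\frac12(ah-\sum b_iE_i)$, where $a>0$ and the $b_i\ge0$ are integers of the same parity. Then $\sum b_i^2=2a^2+4$ and $N\cdot C=4a-\sum_{i\le7}b_i$. If $N\cdot C\le0$, the Cauchy--Schwarz inequality gives
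$$2a^2+7(b_8^2+b_9^2+b_{10}^2)\le28.$$
In the odd case this forces $a=1$ and $\sum b_i^2=6$, which is impossible for ten odd numbers. In the even case it forces $a=2$ and $\sum b_i^2=12$. Then $\sum b_i=6$ and $N\cdot C\ge2$, a contradiction.

A plane or a quadric as in the statement would, after renumbering, make $h-E_1-\dots-E_4$ or $2h-2E_1-E_2-\dots-E_7$ effective. Both classes are orthogonal to $N$ and have positive degree, contrary to the first assertion.
\end{proof}

For $1\le k\le7$, let $Y_k$ be the blow-up of $\PP^3$ at $p_1,\dots,p_k$. Write $-K_{Y_k}=2A_k$, so that $A_k^3=8-k$. Let $S_k\in|2A_k|$ be the strict transform of the symmetroid.

\begin{lem}\label{lemflop}
The divisor $A_k$ is nef. There are finitely many curves on which it has degree $0$. They are smooth rational curves with normal bundle $\OO(-1)^2$, disjoint from each other and from $S_k$.
\end{lem}

\begin{proof}
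Blowing up further points can only lower the degree of a strict transform, so it is enough to treat $k=7$. Since $A_7$ restricts to $N$, it is positive on every curve in $S_7$. Any other curve has nonnegative degree, with equality exactly when it misses $S_7$.

Let $\Gamma$ be a curve with $A_7\cdot\Gamma=0$. If its image in $\PP^3$ has degree $d$, its multiplicities at the seven points add up to $2d$. The quadrics through the seven points are irreducible by Lemma \ref{lemK3}, and at least a pencil of them contains $\Gamma$. So $d\le4$. If $d=2$, four of the points are coplanar. If $d=4$, the base curve of the pencil is singular at some $p_i$, and so is one of the quadrics. Both cases are excluded. Hence $\Gamma$ is a line through two of the points or a twisted cubic through six. In either case its normal bundle in $Y_7$ is $\OO(-1)^2$.

It remains to see that these curves are disjoint in $Y_7$. If two lines met, four of the points would be coplanar. Suppose that the line $p_ip_j$ met a cubic, which we may assume passes through $p_i$. A twisted cubic has no trisecants, so $p_j$ is the seventh point. It would lie on the quadric cone over the cubic with vertex $p_i$, which is excluded. Finally, two cubics that met would share a subscheme of length six in $\PP^3$. Their projections from a suitable common $p_i$ would then be the same conic, and the cone over this conic would contain all seven points.
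\end{proof}

\subsection{The families 2-8, 2-6, 1-5, 1-4, 1-3, 1-2 and 1-1}
Let $Z_k\to Y_k$ be the double cover branched along $S_k$. It is the blow-up of $Z$ at $k$ nodes. By Lemma \ref{lemtors} its vanishing cycles have type $FS_{10-k}$, so it is not matroidal.

The class $-K_{Z_k}$ is the pullback of $A_k$. By Lemma \ref{lemflop}, the morphism $Z_k\to X_k$ to the anticanonical model contracts disjoint curves with normal bundle $\OO(-1)^2$, away from the remaining nodes. So $X_k$ is a nodal Fano threefold, and by Lemma \ref{lemher}(1) it is not matroidal.

The threefold $X_k$ is a double cover of a nodal del Pezzo threefold of degree $8-k$, branched along an anticanonical divisor. For $k=2$ the base has Picard number $2$. Smoothing the base and the branch divisor, we find that $X_1,\dots,X_7$ belong to the seven families in the order listed above.

\subsection{The families 1-11, 2-3 and 2-1}
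Write $-K_Z=2L$. Let $Z'$ be the blow-up of a general point $z\in Z$, with exceptional divisor $E$. Then $-K_{Z'}=2(L-E)$ and $(L-E)^3=1$. The only base point of $|L-E|$ is the conjugate of $z$, so $L-E$ is nef.

A curve on which $L-E$ is trivial lies over a line through the image of $z$ in $\PP^3$. Since the cover is \'etale at $z$, it is the strict transform of a rational curve of $L$-degree $1$ through $z$. Those curves of degree $1$ that pass through a node sweep out at most a surface. As $z$ is general, the ones through $z$ miss the nodes and are free, with normal bundle $\OO^2$. They are thus finite in number, and their strict transforms are disjoint with normal bundle $\OO(-1)^2$. The anticanonical model $Z''$ of $Z'$ is therefore a nodal member of 1-11. It is not matroidal, by Lemma \ref{lemher}.

On each of $Z$ and $Z''$, two general half-anticanonical divisors meet in a smooth elliptic curve contained in the smooth locus. Blowing it up gives nodal members of 2-3 and 2-1 respectively. By Lemma \ref{lemher}(2) they are not matroidal.

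\subsection{The families 2-2 and 3-1}
Here we adapt the construction of \cite{AM}; compare \cite{HT}. Let $(T,L)$ be $(\PP^2,\OO(2))$ or $(\PP^1\times\PP^1,\OO(1,1))$. The two families consist of the double covers
$$X:\quad w^2=as^2+2bst+ct^2,\qquad a,b,c\in H^0(T,L^2),$$
of $\PP^1\times T$. These are conic bundles over $T$, with discriminant $b^2-ac$.

Choose $a$ so that the curve $C=\{a=0\}$ is smooth. It has genus $3$ or $1$. Choose a line bundle $\eta$ of order $2$ on $C$. The bundle $L|_C\otimes\eta$ has degree $8$ or $4$ and is globally generated, so it has sections $u_1,u_2$ with reduced and disjoint zeros. Lift $u_1^2$, $u_2^2$ and $u_1u_2$ to sections $f_1,f_2,b\in H^0(T,L^2)$. After adding general multiples of $a$ to the $f_i$, the curves $D_i=\{f_i=0\}$ are smooth and meet transversally, away from $C$. They meet in $n=16$ or $n=8$ points. Define $c$ by
$$b^2-ac=f_1f_2.$$

All the conics over $D_1\cup D_2$ have rank $2$, and $X$ is nodal with one node over each point of $D_1\cap D_2$. The associated \'etale double cover of the discriminant is given generically by $\sqrt a$. Suppose that it were trivial over $D_i$. Since $H^1(T,L^{-1})=0$, we could write $a=q^2+\kappa f_i$ with $q\in H^0(T,L)$ and $\kappa\in\CC^*$. Then $f_i|_C$ would be a multiple of $q^2$, and $\eta$ would be trivial. So the cover is connected over both components, and is a Friedman--Smith cover with $2n$ nodes.

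The map $X\to\PP^1\times T$ persists under small deformations of $X$, because nef line bundles and their sections do. A node of $X$ is smoothed exactly when the node of the discriminant below it is. The intermediate Jacobian of a smoothing is the Prym variety of its discriminant cover \cite{Bea}, \cite[\S8.1]{IP}. The monodromy cone at $X$ is therefore the Friedman--Smith cone of Example \ref{exaFS}, and $X$ is not matroidal. This completes the proof of Proposition \ref{proexamples}. \qed

\begin{thebibliography}{CMGHL21}

\bibitem[AB12]{AB} V. Alexeev and A. Brunyate, \emph{Extending the Torelli map to toroidal compactifications of Siegel space}, Invent. Math. \textbf{188} (2012).

\bibitem[ABH02]{ABH} V. Alexeev, Ch. Birkenhake and K. Hulek, \emph{Degenerations of Prym varieties}, J. Reine Angew. Math. \textbf{553} (2002).

\bibitem[AGV88]{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps, Vol. II}, Birkh\"auser, 1988.

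\bibitem[Ale02]{Ale} V. Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. \textbf{155} (2002).

\bibitem[AM72]{AM} M. Artin and D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. \textbf{25} (1972).

\bibitem[Bea77]{Bea} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

\bibitem[Cat22]{Cat} F. Catanese, with Y. Cho, S. Coughlan, D. Frapporti, M. Kiermaier, S. Kurz and A. Verra, \emph{Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces}, arXiv:2206.05492.

\bibitem[CG72]{CG} C. H. Clemens and P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972).

\bibitem[Cle83]{Cle} C. H. Clemens, \emph{Double solids}, Adv. in Math. \textbf{47} (1983).

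\bibitem[CMGHL17]{CMGHL} S. Casalaina-Martin, S. Grushevsky, K. Hulek and R. Laza, \emph{Extending the Prym map to toroidal compactifications of the moduli space of abelian varieties}, with an appendix by M. Dutour Sikiri\'c, J. Eur. Math. Soc. \textbf{19} (2017); arXiv:1403.1938.

\bibitem[CMGHL21]{CMGHL2} S. Casalaina-Martin, S. Grushevsky, K. Hulek and R. Laza, \emph{Complete moduli of cubic threefolds and their intermediate Jacobians}, Proc. London Math. Soc. \textbf{122} (2021); arXiv:1510.08891.

\bibitem[Cos83]{Cos} F. Cossec, \emph{Reye congruences}, Trans. Amer. Math. Soc. \textbf{280} (1983).

\bibitem[dFH11]{dFH} T. de Fernex and C. Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. \textbf{651} (2011).

\bibitem[EGFS25]{EGFS} P. Engel, O. de Gaay Fortman and S. Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

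\bibitem[Ehl64]{Ehl} H. Ehlich, \emph{Determinantenabsch\"atzungen f\"ur bin\"are Matrizen}, Math. Z. \textbf{83} (1964).

\bibitem[End99]{End} S. Endra{\ss}, \emph{On the divisor class group of double solids}, Manuscripta Math. \textbf{99} (1999).

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FS86]{FS} R. Friedman and R. Smith, \emph{Degenerations of Prym varieties and intersections of three quadrics}, Invent. Math. \textbf{85} (1986).

\bibitem[Fuj90]{Fuj} T. Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.

\bibitem[Gwe05]{Gwe} T. Gwena, \emph{Degenerations of cubic threefolds and matroids}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem[HT19]{HT} B. Hassett and Yu. Tschinkel, \emph{On stable rationality of Fano threefolds and del Pezzo fibrations}, J. Reine Angew. Math. \textbf{751} (2019); arXiv:1601.07074.

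\bibitem[IKP14]{IKP} A. Iliev, L. Katzarkov and V. Przyjalkowski, \emph{Double solids, categories and non-rationality}, Proc. Edinb. Math. Soc. \textbf{57} (2014).

\bibitem[IP99]{IP} V. A. Iskovskikh and Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[MV12]{MV} M. Melo and F. Viviani, \emph{Comparing perfect and 2nd Voronoi decompositions: the matroidal locus}, Math. Ann. \textbf{354} (2012).

\bibitem[Nam80]{Nam} Yukihiko Namikawa, \emph{Toroidal compactification of Siegel spaces}, Lecture Notes in Math. \textbf{812}, Springer, 1980.

\bibitem[Nam97]{NamY} Yoshinori Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem[Pro13]{ProG} Yu. Prokhorov, \emph{$G$-Fano threefolds, I}, Adv. Geom. \textbf{13} (2013); arXiv:1012.4959.

\bibitem[Pro19]{Pro} Yu. Prokhorov, \emph{Rationality of Fano threefolds with terminal Gorenstein singularities, I}, Proc. Steklov Inst. Math. \textbf{307} (2019); arXiv:1907.05678.

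\bibitem[Voi15]{Voi} C. Voisin, \emph{Unirational threefolds with no universal codimension $2$ cycle}, Invent. Math. \textbf{201} (2015).

\bibitem[Vol02]{Vol} V. Vologodsky, \emph{The locus of indeterminacy of the Prym map}, J. Reine Angew. Math. \textbf{553} (2002).

\bibitem[Zak26]{Zak} D. Zakharov, \emph{Resolution of the Prym map in genus $4$}, arXiv:2607.18134.

\bibitem[Zha26]{Zha} Y. Zhang, \emph{Rationality of Fano threefolds and intermediate Jacobians}, arXiv:2611.37782.

\end{thebibliography}

\end{document}
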